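\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{shuffle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\udr}{udr}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
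\newcommand{\vp}{\varphi}

\begin{document}

\title{A Fibonacci gap for shuffle compatible descent statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation statistic is shuffle compatible if its distribution over the shuffles of two disjoint permutations is determined by their lengths and by its values on them. It is a descent statistic if it is a function of the length and the descent set. The descent set is shuffle compatible and takes $2^{n-1}$ values on permutations of length $n$. The peak set is also shuffle compatible, and takes a Fibonacci number of values. We prove that no growth rate lies in between: a shuffle compatible descent statistic is either equivalent to the descent set or takes at most $\vp^{n+o(n)}$ values, where $\vp$ is the golden ratio. In fact one family of canonical permutations, those with $o(n)$ increasing runs of length at least three, meets every class of every statistic of the second kind. Algebraically, a nonzero ideal of quasisymmetric functions spanned by differences of fundamental functions of equal degree has codimension at most $\vp^{n+o(n)}$ in degree $n$. The proof attaches functions on the unit interval to the classes of a statistic and shows that their limits satisfy a nonlinear differential equation.
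\end{abstract}

\section{Introduction}

Write $\bbN$ for the nonnegative integers and $[n]=\{1,2,\ldots,n\}$. By a \emph{permutation} of length $n$ we mean a sequence $\pi=\pi_1\pi_2\ldots\pi_n$ of distinct positive integers. A \emph{permutation statistic} is a function $\St$ on permutations which sees only the relative order of their entries. Three examples are the \emph{descent set}, \emph{peak set} and \emph{valley set},
\begin{gather*}
\Des\pi=\{i \mid \pi_i>\pi_{i+1}\},\\
\Pk\pi=\{i\mid \pi_{i-1}<\pi_i>\pi_{i+1}\},\qquad
\Val\pi=\{i\mid \pi_{i-1}>\pi_i<\pi_{i+1}\}.
\end{gather*}
As usual, $\des\pi$ and $\maj\pi$ are the size and the sum of $\Des\pi$, and $\pk\pi$ is the size of $\Pk\pi$. An \emph{increasing run} of $\pi$ is a maximal increasing sequence of adjacent entries.

We only ever compare values of a statistic on permutations of the same length. With this understood, $\St$ \emph{determines} $\St'$ if $\St\pi=\St\pi'$ implies $\St'\pi=\St'\pi'$, and two statistics are \emph{equivalent} if each determines the other. A \emph{descent statistic} is one determined by $\Des$. If $\pi$ and $\sigma$ have no common entry, then $\pi\shuffle\sigma$ denotes the set of all ways to interleave them.

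\begin{defn}
A statistic $\St$ is \emph{shuffle compatible} if the multiset of its values on $\pi\shuffle\sigma$ is a function of $\St\pi$, $\St\sigma$ and the lengths of $\pi$ and $\sigma$. \hfill$\square$
\end{defn}

For instance, $\Pk 12=\Pk 21=\emptyset$. On both $12\shuffle 3=\{123,132,312\}$ and $21\shuffle3=\{213,231,321\}$ the peak set takes the values $\emptyset,\{2\},\emptyset$.

Stanley's theory of $P$-partitions~\cite{Sta} shows that $\Des$, $\des$ and $\maj$ are shuffle compatible, and Stembridge's enriched version~\cite{Ste} does the same for $\Pk$. Gessel and Zhuang~\cite{GZ} named the property, found many more examples, and related shuffle compatible descent statistics to quotients of the algebra $\QSym$ of quasisymmetric functions. Grinberg~\cite{Gri} added the exterior peak set and introduced the kernel of a descent statistic, which was studied further by Clark and Zhuang~\cite{CZ}. Baker-Jarvis and Sagan~\cite{BS} gave bijective proofs by moving each permutation to a canonical one, with a canonical set designed for each statistic. They also settled the case of $(\udr,\pk)$, where $\udr$ counts up-down runs, and Yang and Yan~\cite{YY} then settled $(\udr,\pk,\des)$. There are now versions of the theory for cyclic permutations~\cite{LSZ} and for other objects~\cite{DL}.

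Much less is known about which statistics can be shuffle compatible at all. O\u{g}uz~\cite{Ogu} showed that such a statistic need not be a descent statistic, although this is forced if it is also left shuffle compatible in the sense of~\cite{Gri}. Tang~\cite{Tan} conjectured a classification under the added hypothesis of substring compatibility. Here we consider descent statistics with no further hypothesis, and ask how much information they can carry.

Let $v_n(\St)$ be the number of values taken by $\St$ on permutations of length $n$, and let $\vp=(1+\sqrt5)/2$. We have $v_n(\Des)=2^{n-1}$. For $\Pk$, $\Val$ and their left, right and exterior variants, $v_n$ has order $\vp^n$. For the numerical statistics above it is bounded by a polynomial. Our main result is that the jump from $2$ to $\vp$ is unavoidable.

\begin{thm}\label{thm-gap}
Let $\St$ be a shuffle compatible descent statistic. Then either $\St$ is equivalent to $\Des$, or
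$$\limsup_{n\to\infty} v_n(\St)^{1/n}\le\vp .$$
\end{thm}

The peak set shows that $\vp$ cannot be lowered. So if a shuffle compatible descent statistic confuses even one pair of descent sets, in any length, then in large lengths it retains asymptotically no more information than the peak set does. The reason is that one canonical set serves for all of these statistics at once.

\begin{thm}\label{thm-canon}
For all $m\ge2$ and $\ep>0$ there is an integer $N$ with the following property. Let $\St$ be a shuffle compatible descent statistic which agrees on two permutations of length $m$ having different descent sets. Then for $n\ge N$, every value of $\St$ in length $n$ is attained by a permutation with at most $\ep n$ increasing runs of length at least three.
\end{thm}

The threshold has to depend on $m$, since the statistic which equals $\Des$ in lengths below $m$ and is constant in all other lengths is shuffle compatible.

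These theorems do not follow from dimension counts in $\QSym$. The ideal generated by one relation of degree $m$ has codimension $(1-2^{-m})2^{n-1}$ in degree $n>m$. There are also natural quotients with growth rate strictly between $\vp$ and $2$. Grinberg and Vassilieva~\cite{GV} constructed such algebras using a statistic lying between $\Pk$ and $\Des$, which they call the extended peak set; see also the higher order peak algebras of Krob and Thibon~\cite{KT}. Theorem~\ref{thm-gap} shows that no shuffle compatible descent statistic has a growth rate in this range.

Our proof uses two features which a general ideal lacks. The indicator function of a class is nonnegative, and the square of a function which is constant on classes is again constant on classes. Closure under pointwise products is a basic tool in the theory of Schur rings~\cite{Wie}. Passing from long descent sets to the unit interval is in the spirit of Gnedin and Olshanski~\cite{GO}, and our weighting of the members of a class is the exponential tilting familiar from large deviations. No results from those theories are needed.

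Section~2 recalls kernels and attaches a polynomial, its symbol, to each relation. Section~3 lays out the approach and extracts a step function from each class. In Section~4 we derive a differential equation for functions orthogonal to all symbols, and in Section~5 we show that its nonnegative solutions have boundedly many affine pieces. Section~6 contains the proofs of both theorems and a consequence for statistics which are not descent statistics. Section~7 lists what remains open.

\section{Kernels and symbols}

Let $\Comp\pi$ be the composition listing the lengths of the increasing runs of $\pi$. Compositions $\al$ of $n$ correspond in this way to descent sets $\Des\al\subseteq[n-1]$, and we put $\Asc\al=[n-1]\setminus\Des\al$. A descent statistic gives an equivalence relation $\sim$ on the compositions of each $n$. We refer to its equivalence classes simply as \emph{classes}.

We work over the real numbers, in variables $t_1,t_2,\ldots$. The monomial and fundamental quasisymmetric functions~\cite{Ges} are
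$$
M_\al=\sum_{i_1<\cdots<i_k}t_{i_1}^{\al_1}\cdots t_{i_k}^{\al_k},\qquad
F_\al=\sum_{\Asc\be\,\subseteq\,\Asc\al}M_\be ,
$$
where $\al=(\al_1,\ldots,\al_k)$ and $\be$ are compositions of the same $n$. Each family is a basis of $\QSym_n$, the degree $n$ part of $\QSym$. The product rule is
\begin{equation}\label{eq-prod}
F_{\Comp\pi}F_{\Comp\sigma}=\sum_{\tau\in\pi\shuffle\sigma}F_{\Comp\tau}.
\end{equation}
The \emph{kernel} $\cK=\bigoplus_n\cK_n$ of a descent statistic is the span of all $F_\al-F_\be$ with $\al\sim\be$. It follows from~\eqref{eq-prod} that a descent statistic is shuffle compatible if and only if its kernel is an ideal; see \cite[Theorem 4.3]{GZ} and \cite[Proposition 101]{Gri}. The codimension of $\cK_n$ in $\QSym_n$ is $v_n(\St)$, and $\cK=0$ exactly when $\St$ is equivalent to $\Des$. Through the end of Section~5, $\cK$ is the kernel of a shuffle compatible descent statistic.

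For $G\in\QSym_n$ and $S\subseteq[n-1]$, let $\ka_S(G)$ be the coefficient in $G$ of the $M_\be$ with $\Asc\be=S$. Thus
\begin{equation}\label{eq-kappa}
\ka_S(F_\al)=\begin{cases}1&\text{if }S\subseteq\Asc\al,\\0&\text{otherwise.}\end{cases}
\end{equation}
We abbreviate $\ka_{\{p\}}$ to $\ka_p$ and $\ka_{\{p,q\}}$ to $\ka_{p,q}$, so that $\ka_{p,p}=\ka_p$. Then $\ka_p$, $\ka_{p,p+1}$ and, for $q\ge p+2$, $\ka_{p,q}$ are the coefficients of the monomials with exponent sequences
$$
(1^{p-1},2,1^{n-1-p}),\qquad (1^{p-1},3,1^{n-2-p}),\qquad (1^{p-1},2,1^{q-p-2},2,1^{n-1-q}).
$$

\begin{defn}
Call $G\in\QSym_m$, where $m\ge2$, \emph{centered} if $\ka_\emptyset(G)=0$, that is, if $G$ contains no squarefree monomial. The \emph{symbol} of a centered $G$ is the homogeneous polynomial
$$
c(y,z)=\sum_{p=1}^{m-1}\ka_p(G)\,\frac{y^{p-1}}{(p-1)!}\,\frac{z^{m-1-p}}{(m-1-p)!}.
$$
We also use this name for the polynomial $c(s)=c(s,1-s)$. \hfill$\square$
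\end{defn}

Sending the vector $(\ka_p(G))_p$ to $c(s)$ is a linear bijection onto the polynomials of degree at most $m-2$. By~\eqref{eq-kappa}, every element of $\cK_m$ is centered, and $F_\al-F_\be$ has a nonzero symbol whenever $\al\ne\be$. For example, the kernel of $\Pk$ contains $F_2-F_{11}=M_2$, with symbol $1$. The kernel of $\des$ contains $F_{21}-F_{12}$, with symbol $1-2s$.

Put $e=t_1+t_2+\cdots$. Let $\Theta$ be the linear operator on polynomials which replaces each power $y^a$ of each variable by the falling factorial $(y)_a=y(y-1)\cdots(y-a+1)$. If $c$ is the symbol of an element of degree $m$, and $n$ is understood, we write
\begin{equation}\label{eq-hat}
\hat c(p)=(\Theta c)(p-1,n-1-p)=n^{m-2}\big(c(p/n)+O(1/n)\big).
\end{equation}
The error is uniform in $p\in[n-1]$.

\begin{lem}\label{lem-coef}
Let $G$ and $H$ be centered, with degrees $m,m'$ and symbols $c,h$.
\begin{enumerate}
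\item[(a)] For $n\ge m$ we have $\ka_p(Ge^{n-m})=(n-m)!\,\hat c(p)$.
\item[(b)] For $n\ge m+m'$, the product $P=GHe^{n-m-m'}$ has $\ka_p(P)=\ka_{p,p+1}(P)=0$. For $q\ge p+2$,
$$\ka_{p,q}(P)=(n-m-m')!\,(\Theta R)(p-1,\ q-p-2,\ n-1-q),$$
where $R(x,y,z)=c(x,y+z)\,h(x+y,z)+h(x,y+z)\,c(x+y,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every monomial of $G$ or $H$ is divisible by the square of a variable, and a squarefree monomial of degree $r$ has coefficient $r!$ in $e^r$. In (a), $G$ must therefore supply the squared variable, along with $a$ of the variables before it and $b$ of those after it, where $a+b=m-2$. This contributes $\ka_{a+1}(G)\binom{p-1}{a}\binom{n-1-p}{b}(n-m)!$, and summing over $a$ gives the result.

In (b), a monomial with a single exponent above one, equal to $2$ or $3$, cannot provide a square for both $G$ and $H$. In a monomial with two squares, $G$ supplies one and $H$ the other. The remaining variables form three stretches. Suppose $G$ supplies the first square, and that $G$ and $H$ use $a_i$ and $b_i$ variables from the $i$th stretch. The relevant coefficient of $G$ is $a_1!\,a_2!\,a_3!$ times the coefficient of $x^{a_1}y^{a_2}z^{a_3}$ in $c(x,y+z)$, and similarly for $H$ and $h(x+y,z)$. In a stretch of length $l$ the two disjoint sets of variables can be chosen in $(l)_{a_i+b_i}/(a_i!\,b_i!)$ ways. Summing gives $\Theta$ applied to the first term of $R$. The second term comes from exchanging $G$ and $H$.
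\end{proof}

\begin{lem}\label{lem-two}
If $\cK\ne0$, then $\cK$ has two homogeneous elements whose symbols $c_1(s)$ and $c_2(s)$ are linearly independent.
\end{lem}

\begin{proof}
Take a nonzero difference $G=F_\al-F_\be\in\cK_m$, with symbol $c\neq0$. If the lemma fails, then for each $n$ the vectors $(\ka_p(P))_p$ with $P\in\cK_n$ lie on one line. This line contains $(\hat c(p))_p$ by Lemma~\ref{lem-coef}(a). Now $\hat c(p)$ is a polynomial in $p$ of degree at most $m-2$, and by~\eqref{eq-hat} it is nonzero when $n$ is large. So for large $n$, a nonzero vector on the line has at most $m-2$ zero entries.

If $\gamma\sim\delta$ are distinct compositions of $n$, then the difference of the indicator vectors of $\Asc\gamma$ and $\Asc\delta$ is a nonzero vector on the line with entries $0,\pm1$. It is therefore unique up to sign. The pair $\{\gamma,\delta\}$ is then determined by which of the zero positions are ascents. Hence $\dim\cK_n\le2^{m-2}$. But $\cK_n$ contains $G\cdot\QSym_{n-m}$, which has dimension $2^{n-m-1}$ because $\QSym$ has no zero divisors. This is a contradiction for large $n$.
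\end{proof}

\section{A general approach}

Given a class $X$, we want to find a member of $X$ with few parts of size at least three. We proceed as follows.
\begin{enumerate}
\item[(i)] Restrict to the members of $X$ with the most parts. Every element of $\cK$ imposes a linear equation on them, with parameters $\tau_i$ which we are free to choose.
\item[(ii)] Apply this equation to a sum of squares. This produces a member of $X$ whose \emph{profile}, a step function on $[0,1]$, is almost orthogonal to the symbols of $\cK$.
\item[(iii)] Show that a nonnegative function which is exactly orthogonal to these symbols cannot oscillate many times.
\item[(iv)] Choose the $\tau_i$ so that a composition with many large parts has a profile which does oscillate many times.
\end{enumerate}
This section supplies the two lemmas behind (i) and (ii).

Let $X$ be a class of compositions of $n$, and let $k$ be the largest number of parts of a member of $X$. Define
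$$X^*=\{x\in\bbN^k\mid (x_1+1,\ldots,x_k+1)\in X\}.$$
Parts of size at least three correspond to coordinates $x_i\ge2$. Fix $\tau\in(0,1]^k$. For $G\in\QSym$ write $G(t_1,\ldots,t_k,0,0,\ldots)=\sum_{j\in\bbN^k}g_jt^j$, and for $x\in\bbN^k$ put
$$G[x]=\sum_{j\le x}g_j\tau^j ,$$
where $j\le x$ is meant coordinatewise.

\begin{lem}\label{lem-top}
For every $G\in\cK$ we have $\sum_{x\in X^*}\tau^{-x}G[x]=0$. In particular, $G[x]\le0$ for some $x\in X^*$.
\end{lem}

\begin{proof}
We may assume that $G$ has degree $m$. Writing $x=z+j$, the sum becomes
$$\sum_{z\in\bbN^k}\tau^{-z}\sum_{j\,:\,z+j\in X^*}g_j .$$
We show that each inner sum is zero. Let $\al=(z_1+1,\ldots,z_k+1)$. We may assume that $\al$ is a composition of $n-m$, since otherwise every term vanishes.

Expand $GF_\al=\sum_\be d_\be F_\be$. This product lies in $\cK_n$, so $\sum_{\be\in X}d_\be=0$. A shuffle of $\pi$ and $\sigma$ has at least as many descents as $\pi$. So by~\eqref{eq-prod}, $d_\be=0$ if $\be$ has fewer than $k$ parts. No member of $X$ has more than $k$ parts, and thus the $d_\be$ with $\be\in X$ having exactly $k$ parts sum to zero.

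Now set $t_i=0$ for $i>k$. Then $F_\be$ becomes $t^\be$ if $\be$ has $k$ parts, and $0$ if it has more. Comparing coefficients in $GF_\al$ shows that, for $\be$ with $k$ parts, $d_\be=g_j$ if $\be=\al+j$ with $j\in\bbN^k$, and $d_\be=0$ otherwise. The claim follows.
\end{proof}

As an example, suppose that $\St12=\St21$, so that $M_2\in\cK$. Then $M_2[x]$ is the sum of $\tau_i^2$ over all $i$ with $x_i\ge2$. The lemma forces every $x\in X^*$ to have all coordinates at most one, and so $v_n(\St)$ is at most a Fibonacci number. For the peak set this recovers a feature of the spanning set in~\cite{CZ}, whose moves lead to compositions with parts $1$ and $2$. In general $G$ has terms of both signs, as $F_{21}-F_{12}=M_{21}-M_{12}$ does, and no such immediate conclusion is available.

\begin{defn}
Let $x\in\bbN^k$ be nonzero. Put $u_i=\tau_i$ if $x_i\ge1$ and $u_i=0$ otherwise, and let $U=u_1+\cdots+u_k$. Cut $[0,1]$ into consecutive intervals of lengths $u_1/U,\ldots,u_k/U$. The \emph{profile} $w_x$ is the function whose value on the $i$th interval is $\tau_i$ if $x_i\ge2$, and $0$ otherwise. \hfill$\square$
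\end{defn}

If $x=(2,0,1,3)$ and $\tau=(1,1,\frac12,\frac12)$, then $U=2$ and $w_x$ takes the values $1,0,\frac12$ on $(0,\frac12)$, $(\frac12,\frac34)$, $(\frac34,1)$.

\begin{lem}\label{lem-profile}
Let $G$ be centered, of degree $m$ and with symbol $c$. For nonzero $x\in\bbN^k$,
$$(G^2)[x]=U^{2m-2}\left(\int_0^1c(s)w_x(s)\,ds\right)^2+O(k^{2m-3}),$$
where the implied constant depends only on $G$.
\end{lem}

\begin{proof}
Each monomial of $G$ involves at most $m-1$ variables. Those involving fewer contribute $O(k^{m-2})$ to $G[x]$, and the others have one exponent $2$ and all remaining exponents $1$. Writing $e_a$ for the elementary symmetric polynomials, we obtain
$$
G[x]=\sum_{i\,:\,x_i\ge2}\tau_i^2\sum_{a+b=m-2}\ka_{a+1}(G)\,e_a(u_1,\ldots,u_{i-1})\,e_b(u_{i+1},\ldots,u_k)+O(k^{m-2}).
$$
Put $U_i=u_1+\cdots+u_{i-1}$. Since all $u_i$ lie in $[0,1]$, we have $e_a(u_1,\ldots,u_{i-1})=U_i^a/a!+O(k^{a-1})$, and similarly for $e_b$. So the inner sum equals $c(U_i,U-U_i)+O(k^{m-3})$. The outer sum is then a Riemann sum on $[0,U]$ with steps $u_i\le1$, and
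$$G[x]=U^{m-1}\int_0^1c(s)w_x(s)\,ds+O(k^{m-2}).$$

If $j$ and $j'$ have disjoint supports, then $j+j'\le x$ holds exactly when $j\le x$ and $j'\le x$. Only $O(k^{2m-3})$ pairs of monomials of $G$ share a variable. Hence $(G^2)[x]=G[x]^2+O(k^{2m-3})$, and the lemma follows because $U\le k$.
\end{proof}

\section{Weighted ascent counts}

We now study the functions which will arise as limits of profiles.

\begin{defn}
A bounded measurable function $w$ on $[0,1]$ is an \emph{admissible weight} if $\int_0^1c(s)w(s)\,ds=0$ for the symbol $c$ of every element of $\cK_m$, for all $m\ge2$. \hfill$\square$
\end{defn}

For $n\ge2$ and $p\in[n-1]$, form the averages
$$w_{p}=w_{n,p}=(n-1)\binom{n-2}{p-1}\int_0^1s^{p-1}(1-s)^{n-1-p}\,w(s)\,ds .$$
These are the coefficients of Durrmeyer's variant of the Bernstein polynomials~\cite{Der}.

\begin{lem}\label{lem-square}
If $w$ is admissible and $P\in\cK_n$, then
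$$\sum_pw_p\,\ka_p(P)=0\qquad\text{and}\qquad\sum_{p,q}w_pw_q\,\ka_{p,q}(P)=0,$$
where $p$ and $q$ range independently over $[n-1]$.
\end{lem}

\begin{proof}
The first sum is $(n-1)!$ times the integral of $w$ against the symbol of $P$, so it is zero. Taking $P=F_\al-F_\be$ and using~\eqref{eq-kappa}, we see that
$$f(\al)=\sum_{p\in\Asc\al}w_p$$
is constant on classes. Therefore so is $f(\al)^2=\sum_{p,q}w_pw_q\,\ka_{p,q}(F_\al)$. This proves the second equation for the differences which span $\cK_n$.
\end{proof}

For example, $w(s)=1$ gives $f=n-1-\des$, and $w(s)=s$ gives $f=\big(\binom n2-\maj\big)/n$. These weights are admissible for $\des$ and $\maj$, respectively. For $\Des$ every weight is admissible.

We will need the following convergence fact. Let $W_n$ be the step function equal to $w_{n,p}$ on $((p-1)/n,p/n]$ for $p\in[n-1]$, and to zero elsewhere. Then
\begin{equation}\label{eq-conv}
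\|W_n\|_\infty\le\|w\|_\infty,\qquad \|W_n-w\|_1\to0,\qquad \frac1n\sum_{p=1}^{n-2}|w_{n,p+1}-w_{n,p}|\to0 .
\end{equation}
Indeed, $w_{n,p}$ is the integral of $w$ against a probability density with mean $p/n$ and variance at most $1/n$. This gives the first statement, and the other two when $w$ is continuous. The $n-1$ densities add up to the constant $n-1$, so $\|W_n\|_1\le\|w\|_1$. The general case follows by approximating $w$ in $L^1$ by continuous functions.

The second equation of Lemma~\ref{lem-square} is quadratic in $w$. The next result is its limiting form.

\begin{prop}\label{prop-ode}
Let $w$ be admissible and let $c$ be the symbol of some $G\in\cK_m$. Define
\begin{align*}
A(t)&=(1-t)\int_0^t\big(sc'(s)+2c(s)\big)w(s)\,ds+t\int_t^1\big((1-s)c'(s)-2c(s)\big)w(s)\,ds,\\
B(t)&=\int_t^1(1-s)c'(s)w(s)\,ds-\int_0^tsc'(s)w(s)\,ds .
\end{align*}
Then $A$ and $B$ are Lipschitz, $A(0)=A(1)=0$, and $wA$ agrees almost everywhere with a Lipschitz function $Y$. Almost everywhere,
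\begin{equation}\label{eq-ode}
A'=B+2cw,\qquad B'=-c'w,\qquad Y'=w(2B+3cw).
\end{equation}
\end{prop}

\begin{proof}
Direct differentiation gives $B'=-c'w$ and $A'=B+2cw-2\int_0^1cw$, and the last integral is zero. So only the statements about $Y$ require proof.

Let $h(s)$ be any polynomial, and choose a centered $H$, of degree $m'$ say, with symbol $h$. Put $D=m-2$ and $E=m'-2$. For large $n$, both $Ge^{n-m}$ and $GHe^{n-m-m'}$ lie in $\cK_n$. Lemmas~\ref{lem-coef} and~\ref{lem-square} give
$$\sum_pw_p\,\hat c(p)=0\qquad\text{and}\qquad\sum_{q\ge p+2}w_pw_q\,(\Theta R)(i,j,l)=0,$$
where $(i,j,l)=(p-1,\,q-p-2,\,n-1-q)$. Multiply the first equation by $\sum_qw_q\hat h(q)$ and subtract it from the second. The result is
\begin{equation}\label{eq-discrete}
\sum_{q\ge p+2}w_pw_q\Big((\Theta R)(i,j,l)-\hat c(p)\hat h(q)-\hat h(p)\hat c(q)\Big)=\sum_{|p-q|\le1}w_pw_q\,\hat c(p)\hat h(q).
\end{equation}

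The terms of top degree in the parentheses cancel, and we compute the next ones. If $V$ is homogeneous of degree $d$, then $\Theta V$ equals $V-\frac12\sum_yy\,\partial_y^2V$ plus terms of degree at most $d-2$, where $y$ runs over the variables. So if $V$ and $W$ are homogeneous of degrees $D$ and $E$, then
$$\Theta(VW)-\Theta V\,\Theta W=-\sum_yy\,\partial_yV\,\partial_yW+(\text{terms of degree at most }D+E-2).$$
Take $V=c(x,y+z)$ and $W=h(x+y,z)$. By Vandermonde's identity, the values of $\Theta V$ and $\Theta W$ at $(i,j,l)$ are $(\Theta c)(i,j+l)$ and $(\Theta h)(i+j,l)$. On the other hand,
$$\hat c(p)=(\Theta c)(i,j+l+2),\qquad \hat h(q)=(\Theta h)(i+j+2,l).$$
With $s=p/n$ and $t=q/n$ it follows that, uniformly in $p$ and $q$,
$$\Theta(VW)(i,j,l)-\hat c(p)\hat h(q)=-n^{D+E-1}J_{c,h}(s,t)+O(n^{D+E-2}),$$
where
$$J_{c,h}=s\,\partial_1c\,\partial_1h+(t-s)\,\partial_2c\,\partial_1h+(1-t)\,\partial_2c\,\partial_2h+2h\,\partial_2c+2c\,\partial_1h .$$
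Here $c$ and its partial derivatives are evaluated at $(s,1-s)$, and $h$ and its partial derivatives at $(t,1-t)$. Euler's identity gives $\partial_1c=Dc(s)+(1-s)c'(s)$ and $\partial_2c=Dc(s)-sc'(s)$, and likewise for $h$. Substituting,
\begin{align*}
J_{c,h}(s,t)={}&(DE+2D+2E)\,c(s)h(t)+s(1-t)\,c'(s)h'(t)\\
&-2s\,c'(s)h(t)+2(1-t)\,c(s)h'(t).
\end{align*}
The second term of $R$ gives $J_{h,c}(s,t)$ in the same way.

Divide~\eqref{eq-discrete} by $n^{D+E+1}$ and let $n\to\infty$. By~\eqref{eq-hat} and~\eqref{eq-conv},
$$\iint_{0<s<t<1}\big(J_{c,h}(s,t)+J_{h,c}(s,t)\big)w(s)w(t)\,ds\,dt+3\int_0^1c\,h\,w^2=0 .$$
The terms with coefficient $DE+2D+2E$ combine into a multiple of $(\int_0^1cw)(\int_0^1hw)$, which is zero. In what remains of $J_{h,c}$, exchange the names of $s$ and $t$, so that $h$ is always evaluated at $t$. After integration over $s$, the coefficient of $h'(t)w(t)$ in the double integral is $A(t)$, and that of $h(t)w(t)$ is $2B(t)$. Thus
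$$\int_0^1\Big(h'\,wA+h\,w(2B+3cw)\Big)\,dt=0$$
for every polynomial $h$.

Define $Y(t)=\int_0^tw(2B+3cw)$. Taking $h=1$ shows that $Y(1)=0$. Integration by parts now gives $\int_0^1h'(wA-Y)=0$ for every polynomial $h$, so $wA=Y$ almost everywhere.
\end{proof}

As a check, suppose that $w(s)=s$ is admissible. Then $A=t\,\Gamma$ and $B=\Gamma-tc$, where $\Gamma(t)=-\int_t^1c$. Both sides of the last equation in~\eqref{eq-ode} are equal to $2t\Gamma+t^2c$.

\section{Admissible weights}

We now carry out step (iii). We use the standard fact that the derivative of a Lipschitz function vanishes almost everywhere on each of its level sets.

\begin{lem}\label{lem-affine}
In Proposition~\ref{prop-ode}, suppose that $c\ne0$. Then $w$ agrees almost everywhere with an affine function on each connected component of $\{A\ne0\}$, and $w=B=0$ almost everywhere on $\{A=0\}$.
\end{lem}

\begin{proof}
On the open set $\{A\ne0\}$ we may take $w=Y/A$, which is locally Lipschitz. By~\eqref{eq-ode},
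\begin{equation}\label{eq-first}
w'A=Y'-wA'=w(B+cw).
\end{equation}
So $w'$ is locally Lipschitz as well. Differentiating once more,
$$w''A+w'(B+2cw)=w'(B+cw)+w\,(-c'w+c'w+cw')=w'(B+2cw).$$
Hence $w''=0$ almost everywhere on this set, which proves the first claim.

Almost everywhere on $\{A=0\}$ we have $Y=0$, and therefore $A'=Y'=0$. The first of these equations says $B=-2cw$, and the second then becomes $-cw^2=0$. Since $c$ has finitely many zeros, the second claim follows.
\end{proof}

This lemma alone does not limit the number of affine pieces. For that we compare two different symbols.

\begin{thm}\label{thm-rigid}
Suppose $\cK\ne0$. Then there is a constant $C$, depending only on $\cK$, such that every nonnegative admissible weight agrees almost everywhere with a function which is affine on each part of a partition of $[0,1]$ into at most $C$ intervals.
\end{thm}

\begin{proof}
Fix linearly independent symbols $c_1,c_2$ as in Lemma~\ref{lem-two}. The polynomial $c_2(c_1'c_2-c_1c_2')$ is then nonzero. Let $Z$ be the finite set consisting of its zeros in $(0,1)$ together with $0$ and $1$.

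Let $w\ge0$ be admissible, and let $A_i,B_i$ be the functions which Proposition~\ref{prop-ode} attaches to $c_i$. Put
$$\Omega=\{A_1\ne0\}\cup\{A_2\ne0\},$$
an open subset of $(0,1)$. By Lemma~\ref{lem-affine} we may assume that $w$ is affine on each component of $\Omega$ and zero off $\Omega$. It suffices to prove that $\Omega$ has at most $4|Z|$ components.

We first describe a component $I$. Both $A_1$ and $A_2$ vanish at its endpoints. If $w$ were zero on $I$, then~\eqref{eq-ode} would make each $A_i$ affine on $I$, and hence zero. So $w$ is a nonzero, nonnegative affine function on $I$, and it is therefore positive on $I$. Equation~\eqref{eq-first} holds on $I$ for each $i$, and together with~\eqref{eq-ode} it gives $(A_i/w)'=c_i$. Thus there are polynomials $\Gamma_i$ with $\Gamma_i'=c_i$ such that
\begin{equation}\label{eq-gamma}
A_i=w\,\Gamma_i\qquad\text{and}\qquad B_i+c_iw=w'\,\Gamma_i .
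\end{equation}
These equations extend to the endpoints of $I$ if we give $w$ its limiting values there.

Each point of $Z$ lies in the closure of at most two components. The closure of any other component lies in an open interval $L$ between consecutive points of $Z$. We will show that each such $L$ contains at most two of these closures.

Changing the signs of $c_2$ and $c_1$ if necessary, we may assume that on $L$ we have $c_2>0$ and that $\rho=c_1/c_2$ has $\rho'>0$. The function
$$\Phi=B_1-\rho B_2$$
is locally Lipschitz on $L$. Since $c_1'=\rho'c_2+\rho c_2'$, equation~\eqref{eq-ode} gives
$$\Phi'=-\rho'\,(B_2+c_2w).$$
By Lemma~\ref{lem-affine}, $\Phi'=0$ almost everywhere on $L\setminus\Omega$.

Now let $I$ be a component whose closure lies in $L$. The polynomial $\Gamma_2$ is strictly increasing on this closure, so it cannot vanish at both endpoints. By~\eqref{eq-gamma}, $w$ vanishes at one endpoint. It is then positive at the other endpoint, which we call $a$, and so $\Gamma_1(a)=\Gamma_2(a)=0$. Consequently $B_i(a)=-c_i(a)w(a)$ for $i=1,2$, and $\Phi(a)=0$.

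If $a$ is the right endpoint, then $w'>0$ and $\Gamma_2<0$ on $I$. If $a$ is the left endpoint, then $w'<0$ and $\Gamma_2>0$ on $I$. In both cases $\Phi'=-\rho'w'\Gamma_2>0$ on $I$.

Suppose that three components have their closures in $L$. From the left end of the first to the right end of the third, $\Phi$ is nondecreasing. It vanishes at an endpoint of the first and at an endpoint of the third, yet it increases strictly on the middle one. This contradiction completes the proof.
\end{proof}

\section{Canonical permutations}

We can now carry out steps (ii) and (iv).

\begin{proof}[Proof of Theorem~\ref{thm-canon}]
Suppose that the theorem fails for some $m$ and some $\ep$, which we may take to be less than $1$. Then there are statistics $\St_\nu$ satisfying the hypothesis, lengths $n_\nu\to\infty$, and classes $X_\nu$ of $\St_\nu$, such that every member of $X_\nu$ is a composition of $n_\nu$ with more than $\ep n_\nu$ parts of size at least three.

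There are finitely many equivalence relations on the compositions of a given integer. So, after passing to a subsequence, the relation given by $\St_\nu$ in each fixed length is eventually constant. The limiting relations define a descent statistic. It is shuffle compatible, since each instance of that condition involves only three lengths. Its kernel $\cK$ has $\cK_m\ne0$, and each element of $\cK$ lies in the kernel of $\St_\nu$ for all large $\nu$. Let $C$ be the constant of Theorem~\ref{thm-rigid} for $\cK$. Fix an integer $Q>12C/\ep$, and put $\eta=\ep/5$.

\medskip\noindent\textbf{The parameters.}
Write $n=n_\nu$, which we may assume to be at least $Q^2$, and let $k\le n$ be the largest number of parts in $X_\nu$. Split $[k]$ into $Q^2$ consecutive blocks whose sizes differ by at most one. Each block has at most $2n/Q^2$ elements. Label the blocks from left to right by the pairs $(r,q)\in[Q]\times[Q]$ in lexicographic order, and call $q$ the \emph{level} of the block. Set $\tau_i=\eta^q$ when $i$ is in a block of level $q$. Every $x\in X_\nu^*$ has more than $\ep n$ coordinates which are at least $2$, so
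\begin{equation}\label{eq-U}
\ep\eta^Qn\le U\le n .
\end{equation}

\medskip\noindent\textbf{A member with an almost admissible profile.}
List the nonzero differences $F_\al-F_\be$ which span $\cK$ as $G_1,G_2,\ldots$, with degrees $m_i$ and symbols $c_i$. Fix $l$. For large $\nu$, the kernel of $\St_\nu$ contains
$$P=\sum_{i=1}^ln^{2-2m_i}\,G_i^2 .$$
Lemma~\ref{lem-top} provides an $x\in X_\nu^*$ with $P[x]\le0$. By Lemma~\ref{lem-profile},
$$\sum_{i=1}^l\left(\frac Un\right)^{2m_i-2}\left(\int_0^1c_i\,w_x\right)^2=O(1/n),$$
with an implied constant depending only on $G_1,\ldots,G_l$. Now let $l$ tend to infinity slowly enough with $\nu$, and use~\eqref{eq-U}. We obtain elements $x_\nu\in X_\nu^*$ such that
\begin{equation}\label{eq-almost}
\int_0^1c_i\,w_{x_\nu}\longrightarrow0\qquad\text{for every }i .
\end{equation}

\medskip\noindent\textbf{The profile oscillates.}
Call a block \emph{heavy} if at least $\ep n/(2Q^2)$ of the coordinates of $x_\nu$ in that block are at least $2$. The other blocks hold at most $\ep n/2$ such coordinates in all. So the heavy blocks hold at least $\ep n/2$ of them, and there are at least $\ep Q^2/4$ heavy blocks.

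In the construction of the profile, each block corresponds to a subinterval of $[0,1]$. For a heavy block of level $q$, this interval has length at least $\ep\eta^Q/(2Q^2)$. The average of the profile over it is $\eta^q$ times the fraction of the nonzero coordinates in the block which are at least $2$. Hence this average lies in
\begin{equation}\label{eq-avg}
\left[\tfrac{\ep}{4}\,\eta^q,\ \eta^q\right].
\end{equation}
Since $\eta<\ep/4$, these ranges are disjoint for different $q$, and a higher level gives a smaller average.

Pass to a subsequence along which the set of labels of heavy blocks is constant, the endpoints of their intervals converge, and the profiles $w_{x_\nu}$ converge to some $w$ in the weak-$*$ topology of $L^\infty[0,1]$. This is possible because all profiles take values in $[0,1]$. Then $w\ge0$, and $w$ is admissible for $\cK$ by~\eqref{eq-almost}. The limiting heavy intervals have positive lengths and disjoint interiors, and they occur in the order of their labels. The averages of $w$ over them still satisfy~\eqref{eq-avg}.

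\medskip\noindent\textbf{The contradiction.}
By Theorem~\ref{thm-rigid}, $w$ has at most $C$ affine pieces. At most $C$ heavy intervals contain a point of division in their interior. Consider the heavy intervals lying within one piece. The averages of an affine function over them are weakly monotone from left to right, so by~\eqref{eq-avg} their levels are weakly monotone too. If the levels weakly increase, then $r+q$ strictly increases along these blocks. If they weakly decrease, then $r$ strictly increases. Either way there are at most $2Q$ such blocks. Counting all heavy blocks,
$$\frac{\ep Q^2}{4}\le C+2QC\le3QC .$$
This contradicts the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
If $\St$ is not equivalent to $\Des$, then Theorem~\ref{thm-canon} applies for some $m$. So for each $\ep>0$ and all large $n$, $v_n(\St)$ is at most the number $a_n(\ep)$ of compositions of $n$ with at most $\ep n$ parts of size at least three.

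The generating function for compositions, with $z$ marking the sum and $y$ marking the parts of size at least three, is
$$\Big(1-z-z^2-\frac{yz^3}{1-z}\Big)^{-1}.$$
Given $\delta>0$, choose $z$ with $\vp<1/z<\vp+\delta$. Then $z+z^2<1$, so the series converges at $(y,z)$ for some $y\in(0,1)$. It follows that $a_n(\ep)=O(y^{-\ep n}z^{-n})$. Choosing $\ep$ so small that $y^{-\ep}/z<\vp+\delta$, we get $v_n(\St)\le(\vp+\delta)^n$ for all large $n$.
\end{proof}

The threshold for $n$ in this proof depends only on $m$ and $\delta$.

The theorem rules out many candidates at once. For example, the number $s_n^{(p)}$ of $p$-extended peak sets of~\cite{GV} satisfies $s^{(p)}_n=s^{(p)}_{n-1}+\cdots+s^{(p)}_{n-p-1}$ for $n>p$. For $p\ge2$ its growth rate lies strictly between $\vp$ and $2$. So, although there is a quotient of $\QSym$ with these dimensions, no shuffle compatible descent statistic takes $s_n^{(p)}$ values for all large $n$.

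The theorem also limits how much an arbitrary shuffle compatible statistic can reveal about the descent set.

\begin{cor}\label{cor-all}
Let $\St$ be any shuffle compatible permutation statistic which is not equivalent to $\Des$. Then every descent statistic $\St'$ determined by $\St$ satisfies $\limsup_n v_n(\St')^{1/n}\le\vp$.
\end{cor}

\begin{proof}
Consider the equivalence relation on compositions generated by the pairs $\Comp\pi$, $\Comp\pi'$, where $\pi$ and $\pi'$ have the same length and $\St\pi=\St\pi'$. It defines a descent statistic $\St_0$ which determines $\St'$. The kernel of $\St_0$ is spanned by the corresponding differences $F_{\Comp\pi}-F_{\Comp\pi'}$. For any $\sigma$ disjoint from $\pi$ and $\pi'$, there is a bijection $\pi\shuffle\sigma\to\pi'\shuffle\sigma$ preserving $\St$. So~\eqref{eq-prod} shows that this kernel is an ideal, and $\St_0$ is shuffle compatible. By Theorem~\ref{thm-gap} we are done unless $\St_0$ is equivalent to $\Des$, in which case $\St$ determines $\Des$. We show that then $\Des$ also determines $\St$, contrary to the hypothesis.

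Let $\omega$ be a permutation of $[n]$ in which $i$ and $i+1$ are not adjacent, and let $\omega'$ be obtained by exchanging them. This exchange preserves the descent set, as observed in~\cite{BS}. Delete $i+1$ from $\omega$ to get $\pi$, and delete $i$ from $\omega'$ to get $\pi'$. These have the same relative order, so there is a bijection $\pi\shuffle(i+1)\to\pi'\shuffle(i)$ preserving $\St$, and hence $\Des$. The $n$ ways of inserting a given new entry into a permutation of length $n-1$ have distinct major indices~\cite{Sta}, and so distinct descent sets. The bijection must therefore send $\omega$ to $\omega'$, and $\St\omega=\St\omega'$.

Apply such exchanges for as long as they reduce the number of inversions. In the final permutation, each $i+1$ is either to the right of $i$ or immediately to its left. So this permutation consists of decreasing strings of consecutive integers, arranged in increasing order, and it is determined by its descent set. Thus $\Des$ determines $\St$.
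\end{proof}

\section{Future work}

Theorem~\ref{thm-gap} identifies $2$ and $\vp$ as the two largest growth rates of shuffle compatible descent statistics. It says nothing about smaller rates, and we know of no example with a rate strictly between $1$ and $\vp$.

\begin{quest}
If a shuffle compatible descent statistic determines neither $\Pk$ nor $\Val$, is $v_n(\St)$ bounded by a polynomial in $n$?
\end{quest}

A new idea seems to be needed here. Lemma~\ref{lem-top} only uses shuffles which lengthen existing runs, and it places no restriction on members of $X^*$ whose coordinates are all $0$ or $1$.

Our proof uses compactness, so it gives no explicit value for $N$ in Theorem~\ref{thm-canon} and no rate for the $o(n)$ in the exponent. Nor does it give a procedure for finding the canonical member of a class, as the bijections of~\cite{BS} do for particular statistics.

\begin{quest}
Is $v_n(\St)=O(\vp^n)$ for every shuffle compatible descent statistic not equivalent to $\Des$?
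\end{quest}

Finally, for a statistic such as the one in~\cite{Ogu}, Corollary~\ref{cor-all} bounds only the information it gives about the descent set. It does not bound the total number of values.

\begin{quest}
Does Theorem~\ref{thm-gap} remain true for shuffle compatible statistics which are not descent statistics?
\end{quest}

\end{document}
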